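\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ext}{ext}

\begin{document}
\title[Periodic flame fronts: a short proof]{On periodic flame fronts driven by an Arrhenius kinetic: a short proof of existence and homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R35, 80A25, 35C07; Secondary 35B27, 35B50.}
\keywords{Combustion, free boundary, travelling wave, homogenization, minimum principle}

\begin{abstract}
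Alibaud and Namah proved that a free boundary model for the burning of a periodically layered solid has travelling waves, that these waves homogenize as the period vanishes, and that the limiting speed decreases with the ratio of the curvature coefficient to the period. We give a short, self-contained proof of this result. It rests on two estimates of the temperature, both obtained from explicit test functions and the minimum principle. It needs no truncation of the kinetic, no elliptic regularity and no prior existence theory for the front. It also shows that waves exist for every period, however fast the combustion rate degenerates at zero temperature.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A flame front moves to the left through a solid $\R_x\times\R_y$ whose properties depend only on $y$, with period $Y>0$. The front releases heat, which diffuses in the unburnt region. Its normal speed is a temperature dependent rate $R$, corrected by $\mu>0$ times its curvature. A travelling wave has a front $x=-ct+v(y)$ and a temperature $u(x+ct,y)$, where $v$ and $u$ are $Y$-periodic in $y$ and solve
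\begin{equation}\label{T-eqn}
\begin{cases}
c\,b\,u_x-\Div(a\nabla u)=0, & x<v(y),\\
a\,\frac{\partial u}{\partial\nu}=\frac{c\,g}{\sqrt{1+v_y^2}}, & x=v(y),\\
u\to0, & x\to-\infty,
\end{cases}
\end{equation}
\begin{equation}\label{front-eqn}
-c+R(y,u)\sqrt{1+v_y^2}=\mu\,\frac{v_{yy}}{1+v_y^2},\qquad x=v(y).
\end{equation}
Here $\nu$ is the outer normal, and $a(y)$, $b(y)$, $g(y)$ are the diffusivity, the heat capacity and the heat release. We write $\R^+=(0,+\infty)$, and $\inf$, $\sup$ and $\osc=\sup-\inf$ are always understood in the essential sense. The following assumptions, which are those of \cite{AN17}, are in force throughout.
\begin{enumerate}[label={\rm (A\arabic*)}]
\item\label{A1} Each $f=a,b,g$ is measurable and $Y$-periodic, and $0<f_m\le f\le f_M$ for some constants $f_m$, $f_M$.
\item\label{A2} The rate $R:\R\times\R^+\to\R^+$ is measurable and $Y$-periodic in $y$. For almost every $y$, it is continuous and nondecreasing in $T$.
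\item\label{A3} It is bounded by a constant $R_M$, and $\rho(T):=\inf_yR(y,T)>0$ for all $T>0$.
\end{enumerate}
The model case is the Arrhenius law $R=A(y)\,e^{-E(y)/T}$. The difficulty is that $\rho(T)$ may tend to zero with $T$.

The main result of Alibaud and Namah \cite{AN17} has three parts.\footnote{Theorem numbers in \cite{AN17} refer to the arXiv version of December 2015.} First, a wave exists if $\mu/Y>4R_M/\pi$, or if
\begin{equation}\label{log}
\lim_{T\downarrow0}\rho(T)\,|\ln T|=+\infty
\end{equation}
(Theorems 4 and 5 there). Second, if the period $\varepsilon$ tends to zero and $\mu(\varepsilon)/\varepsilon\to\lambda\in[0,+\infty]$, then under similar conditions the waves converge to a planar wave of speed $c^0(\lambda)$ (Theorems 7 and 8). Third, $c^0$ is smooth and decreases from the supremum to the mean of the limiting rate (Theorem 9). Our purpose is to prove all three parts more simply, see Theorems \ref{thm-existence}, \ref{thm-homog} and \ref{thm-monotone}. Condition \eqref{log} will be used only for $\lambda=0$, and the threshold $4R_M/\pi$ not at all.

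Let us describe the earlier proofs. For $R=R(y)$, Equation \eqref{front-eqn} was solved by Chen and Namah \cite{CN97}. The existence proof of \cite{AN17} starts from their theorem. It establishes weak stability of solutions and traces on moving domains, finds a fixed point for a truncated rate, and removes the truncation by a separate estimate in each of the two cases. The homogenization proof reflects $u$ across the front, obtains compactness from the De Giorgi--Nash--Moser theorem, and then identifies the limit. In the sequel \cite{AN19}, the same authors obtain existence without \eqref{log} or a small period when $a=b=g=1$ and $R$ is a product $R_1(y)K(T)$. That proof adds to the results of \cite{AN17} a further compactness argument, with boundary regularity and the strong maximum principle.

Technically, we replace these steps by two estimates for the linear problem \eqref{T-eqn}. The first (Proposition \ref{prop-lower}) is
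\[
u\ge e^{-C/\sigma}\quad\text{on the front},
\]
where $\sigma$ is the fraction of the period on which $v\le\min v+Y$. The curvature term bounds $\sigma$ from below, whatever the degeneracy of $R$, so that one application of Schaefer's theorem produces a wave. The second (Proposition \ref{prop-planar}) says that $u$ is uniformly within $C(Y^{2/3}+\osc v)$ of an explicit exponential. It gives the convergence of the temperature and its limit at once.

Several ingredients are borrowed. The heat balance \eqref{balance}, the minimum principle of Lemma \ref{lem-min} and the idea of using the curvature bound at the tip of the front appear in \cite{AN19}, for constant coefficients. The bounds \eqref{front-bounds} go back to \cite{CN97}. The exponential barrier, the identification of the speed in Lemma \ref{lem-speed}, and Sections \ref{sec-monotone} and \ref{sec-expansion} are streamlined from \cite{AN17}. Testing with $1/u$ is Moser's device \cite{Mo61}. Bounding an oscillation in the plane by a Dirichlet integral and a maximum principle is an idea of Lebesgue \cite{Le07}. The two are combined in a classical proof of the planar Harnack inequality, see \cite{BN54} and the problems of \cite[Chapter 8]{GT01}. Apart from textbook functional analysis, everything we use is proved below.

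Section \ref{sec-prelim} treats the front and the temperature separately. Sections \ref{sec-existence}, \ref{sec-homog} and \ref{sec-monotone} prove the three parts of the main result. Sections \ref{sec-expansion} and \ref{sec-conclusion} contain complements, on the profile and on the Arrhenius law. The solvability of the linear problem is checked in the appendix.

\section{Preliminaries: Notations and first estimates}\label{sec-prelim}

Periodic functions are viewed as functions on $\T=\R/Y\mathbb{Z}$, and $\overline f$ is the mean of $f$ over $\T$. The letter $C$ denotes positive constants which may change from line to line.

\subsection{Estimates on the front}

For $v\in W^{1,\infty}(\T)$, set
\[
S:=\{y\in\T:\ v(y)\le\min v+Y\},\qquad \sigma(v):=|S|/Y\in(0,1].
\]
An interval of length $Y/P$ centred at a minimum point of $v$ shows that
\begin{equation}\label{sigma-slope}
\sigma(v)\ge1/P\quad\text{if}\quad P\ge\max\{1,\|v_y\|_\infty\}.
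\end{equation}
When $R(y,u)$ is replaced by a given function $H(y)$, Equation \eqref{front-eqn} reads
\begin{equation}\label{angle}
\mu\,\alpha_y=H\sec\alpha-c,\qquad\text{where }\alpha:=\arctan v_y.
\end{equation}

\begin{lemma}\label{lem-front}
Let $(c,v)\in\R\times W^{2,\infty}(\T)$ solve \eqref{angle} almost everywhere, with $0<H_m\le H\le H_M$. Then
\begin{gather}
H_m\sqrt{1+v_y^2}\le c\le H_M,\label{front-bounds}\\
\sigma(v)\ge\min\{1,\ \mu/(YH_M)\}.\label{sigma-curv}
\end{gather}
\end{lemma}

\begin{proof}
Let $y_0$ be a minimum point of $v$, so that $\alpha(y_0)=0$. If $c>H_M$, then $\alpha_y<0$ near $y_0$ and $v$ is strictly concave near its minimum. If $H_m\sec\alpha>c$ at a maximum point of $|\alpha|$, then $\alpha$ is strictly increasing near one of its extrema. Both are impossible, which proves \eqref{front-bounds}.

It follows that $\mu(\sin\alpha)_y=H-c\cos\alpha\in[-H_M,H_M]$. On the interval of length $\min\{Y,\mu/H_M\}$ centred at $y_0$, we thus have $|\sin\alpha|\le1/2$, hence $|v_y|\le1$. This interval is therefore contained in $S$.
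\end{proof}

\subsection{The temperature for a given front}

Let $c>0$ and $v\in W^{1,\infty}(\T)$. Set $\Omega:=\{(x,y)\in\R\times\T:x<v(y)\}$, write $\varphi_\Gamma(y):=\varphi(v(y),y)$ for the trace of $\varphi\in H^1(\Omega)$ on the front, and let
\[
B(f,\varphi):=\int_\Omega\left(c\,b\,f_x\,\varphi+a\nabla f\cdot\nabla\varphi\right).
\]
Since $b$ does not depend on $x$,
\begin{equation}\label{positive}
B(\varphi,\varphi)=\frac c2\int_\T b\,\varphi_\Gamma^2\,\dif y+\int_\Omega a|\nabla\varphi|^2>0\qquad\forall\varphi\in H^1(\Omega)\setminus\{0\}.
\end{equation}

\begin{definition}
A solution of \eqref{T-eqn} is a function $u\in H^1(\Omega)$ such that
\begin{equation}\label{weak}
B(u,\varphi)=c\int_\T g\,\varphi_\Gamma\,\dif y\qquad\forall\varphi\in H^1(\Omega).
\end{equation}
We denote by $\theta:=u_\Gamma$ the temperature at the front.
\end{definition}

\begin{lemma}\label{lem-linear}
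Problem \eqref{T-eqn} has a unique solution. The map $(c,v)\mapsto\theta$ is continuous from $\R^+\times W^{1,\infty}(\T)$ to $L^2(\T)$, and
\begin{equation}\label{balance}
\overline{b\,\theta}=\overline g.
\end{equation}
\end{lemma}

This is a direct application of the Lax--Milgram theorem, see Appendix \ref{app}.

\begin{lemma}[Minimum principle]\label{lem-min}
Let $f\in H^1(\Omega)$ satisfy $B(f,\varphi)\ge0$ for all $0\le\varphi\in H^1(\Omega)$, as $u$ does. Then $f\ge0$. Moreover, for each $s<\min v$, we have $f\ge\inf f(s,\cdot)$ in $\Omega\cap\{x>s\}$, and hence on the front.
\end{lemma}

\begin{proof}
Take $\varphi=(-f)^+$ for the first claim, and $\varphi=(\inf f(s,\cdot)-f)^+\mathbf 1_{x>s}$ for the second. The latter belongs to $H^1(\Omega)$ because its trace on $\{x=s\}$ vanishes. In both cases $\nabla\varphi=-\mathbf 1_{\varphi>0}\nabla f$. Hence $B(\varphi,\varphi)=-B(f,\varphi)\le0$, and $\varphi=0$ by \eqref{positive}.
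\end{proof}

\subsection{Lower bound at the front}

Here is the first of the two key estimates.

\begin{proposition}\label{prop-lower}
If $cY\le L$, then $\theta\ge e^{-C/\sigma(v)}$, where $C$ depends only on $L$ and on the bounds in \ref{A1}.
\end{proposition}

\begin{proof}
Translate in $x$ so that $\min v=0$. Let $\delta>0$, $\ell:=\ln(u+\delta)$ and $\omega(x):=e^{-c|x|}$. The test function $\varphi=\omega/(u+\delta)$ in \eqref{weak} and Young's inequality give
\begin{align*}
\int_\Omega a\,\omega|\nabla\ell|^2+c\int_\T\frac{g\,\omega(v)}{\theta+\delta}\,\dif y
&=\int_\Omega(c\,b\,\omega+a\,\omega')\,\ell_x\\
&\le\frac12\int_\Omega a\,\omega|\nabla\ell|^2+Cc^2\int_\Omega\omega.
\end{align*}
As $\int_\Omega\omega\le2Y/c$, both terms on the left are at most $CcY$. Now $\omega\ge e^{-L}$ for $|x|\le Y$, and $D:=\Omega\cap\{|x|<Y\}$ has area at most $2Y^2$. Using the Cauchy--Schwarz inequality in $D$, we get
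\begin{equation}\label{log-esti}
\int_D|\nabla\ell|\le CY\qquad\text{and}\qquad\int_S\frac{\dif y}{\theta+\delta}\le CY.
\end{equation}
By the first bound, there is $s\in(-Y,0)$ with $\osc\ell(s,\cdot)\le\int_\T|\ell_y(s,y)|\,\dif y\le C$. Let $m:=\inf\theta$. Lemma \ref{lem-min} gives $\inf u(s,\cdot)\le m$, so that $\ell(s,\cdot)\le\ln(m+\delta)+C$. For almost every $y\in S$, we deduce that
\[
-\frac1{\theta(y)+\delta}\le\ln(\theta(y)+\delta)\le\ln(m+\delta)+C+\int_s^{v(y)}|\ell_x(x,y)|\,\dif x.
\]
The segment of integration lies in $D$. Averaging over $S$ and using \eqref{log-esti}, we obtain $\ln(m+\delta)\ge-C/\sigma(v)$. It remains to let $\delta\downarrow0$.
\end{proof}

\section{Existence of travelling waves}\label{sec-existence}

\begin{definition}
A travelling wave is a triplet $(c,v,u)$ such that $c>0$, $v\in W^{2,\infty}(\T)$, $u$ solves \eqref{T-eqn}, and \eqref{angle} holds almost everywhere with $H(y)=R(y,\theta(y))$.
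\end{definition}

The condition $c>0$ is no restriction, since $R>0$ and \eqref{angle} gives $c=\overline{H\sec\alpha}$.

\begin{theorem}\label{thm-existence}
Assume \ref{A1}--\ref{A3}. For every $Y>0$ and $\mu>0$, there exists a travelling wave.
\end{theorem}

We use Schaefer's theorem \cite[Theorem 11.3]{GT01}: a continuous map $\Phi$ of a Banach space into itself has a fixed point if it sends bounded sets to relatively compact sets, and if the solutions of $\xi=\tau\Phi(\xi)$, $0<\tau\le1$, form a bounded set.

\begin{proof}
Let $X:=\R\times\{v\in C^1(\T):\overline v=0\}$. Given $(\gamma,v)\in X$, let $\theta$ be the temperature at the front for the speed $c=e^\gamma$ and the profile $v$. It has a positive infimum by Proposition \ref{prop-lower}. Set $H:=R(\cdot,\theta)$ and $N:=\sqrt{1+v_y^2}$, and define $\Phi(\gamma,v):=(\ln\tilde c,\tilde v)$ by
\[
\tilde c:=\overline{HN^3}\big/\overline{N^2},\qquad\mu\,\tilde v_{yy}=N^2(HN-\tilde c),\qquad\overline{\tilde v}=0.
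\]
By the choice of $\tilde c$, the prescribed second derivative has mean zero. So $\tilde v\in W^{2,\infty}(\T)$ is well defined, and the fixed points of $\Phi$ are travelling waves.

\medskip
{\bf 1.} {\it Continuity and compactness.} By Lemma \ref{lem-linear}, \ref{A2} and dominated convergence, $H\in L^1(\T)$ depends continuously on $(\gamma,v)$. Hence so do $\tilde c>0$ and $\tilde v\in C^1(\T)$. On a bounded subset of $X$, Proposition \ref{prop-lower} and \eqref{sigma-slope} give a uniform bound $\theta\ge m>0$. Then $\rho(m)\le H\le R_M$, so that $(\ln\tilde c,\tilde v)$ stays bounded in $\R\times W^{2,\infty}(\T)$. Ascoli's theorem gives the compactness.

\medskip
{\bf 2.} {\it A priori bound.} Let $(\gamma,v)=\tau\Phi(\gamma,v)$ with $0<\tau\le1$. Then $c=\tilde c^{\,\tau}$, and $(\tilde c,v)$ solves \eqref{angle} with the coefficient $\mu/\tau\ge\mu$. By Lemma \ref{lem-front},
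\[
c\le\max\{1,R_M\}\qquad\text{and}\qquad\sigma(v)\ge\min\{1,\mu/(YR_M)\}.
\]
Proposition \ref{prop-lower} thus gives $\theta\ge m>0$, with $m$ independent of $\tau$, $\gamma$ and $v$. Now \eqref{front-bounds} reads $\rho(m)N\le\tilde c\le R_M$, which bounds both $\gamma=\tau\ln\tilde c$ and $\|v_y\|_\infty$.
\end{proof}

\section{Homogenization}\label{sec-homog}

Let $a,b,g,R$ satisfy \ref{A1}--\ref{A3} with period $1$. By an {\it $\varepsilon$-wave} we mean a travelling wave for the data $a(y/\varepsilon)$, $b(y/\varepsilon)$, $g(y/\varepsilon)$, $R(y/\varepsilon,T)$, with $Y=\varepsilon$ and $\mu=\mu(\varepsilon)>0$. This rescaling changes neither the bounds nor the means of the data. We set
\[
T_*:=\overline g/\overline b,\qquad\RR(z):=R(z,T_*),\qquad U_c(x):=T_*\exp\left(-c\,\overline b\,|x|/\overline a\right).
\]
We denote by $\ext(u)$ the extension of $u$ equal to $u(2v(y)-x,y)$ for $x>v(y)$.

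\subsection{Main convergence result}

For $\lambda\in\R^+$, the limiting speed is given by the cell problem
\begin{equation}\label{cell}
-c+\RR(z)\sqrt{1+w_z^2}=\lambda\,\frac{w_{zz}}{1+w_z^2},\qquad w\in W^{2,\infty}(\R/\mathbb Z),\quad\overline w=0.
\end{equation}
By Lemma \ref{lem-cell} below, it has a unique solution $(c^0(\lambda),w_\lambda)$. We also set
\[
c^0(0):=\sup\RR,\qquad c^0(+\infty):=\overline{\RR},\qquad w_{+\infty}:=0.
\]

\begin{theorem}\label{thm-homog}
Let $\mu(\varepsilon)/\varepsilon\to\lambda\in[0,+\infty]$ as $\varepsilon\downarrow0$. If $\lambda=0$, assume in addition that \eqref{log} holds and that $T\mapsto\sup_zR(z,T)$ is continuous at $T_*$. Let $(c^\varepsilon,v^\varepsilon,u^\varepsilon)$ be any $\varepsilon$-waves with $\overline{v^\varepsilon}=0$, and let $u^0:=U_{c^0(\lambda)}$. Then, as $\varepsilon\downarrow0$:
\begin{enumerate}[label={\rm (\roman*)}]
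\item $c^\varepsilon\to c^0(\lambda)>0$;
\item $v^\varepsilon\to0$ uniformly on $\R$, and $\ext(u^\varepsilon)\to u^0$ uniformly on $\R^2$;
\item $u^\varepsilon\mathbf 1_{x<v^\varepsilon(y)}\to u^0\mathbf 1_{x<0}$ in $L^p_{\rm loc}(\R_y;L^p(\R_x))$ for every $p\in[1,+\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
A fixed $\mu$ corresponds to $\lambda=+\infty$. Uniform convergence is proved in the $L^\infty$ norm, which for continuous representatives is the supremum norm. The H\"older estimate \cite[Theorem 6]{AN17} is not needed.
\end{remark}

\subsection{Proof of the convergence}

We start with the second key estimate. It concerns the linear problem \eqref{T-eqn} with a general period $Y$.

\begin{proposition}\label{prop-planar}
Let $0<c\le R_M$, let $v\in W^{1,\infty}(\T)$ vanish at some point, and assume that $h:=Y^{2/3}+\osc v\le1$. Then
\[
|\theta-T_*|\le Ch,\qquad|\ext(u)-U_c|\le Ch,\qquad0\le u\le Ce^{kx},
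\]
where $k:=c\,b_m/a_M$, and $C$ depends only on $R_M$ and on the bounds in \ref{A1}.
\end{proposition}

\begin{proof}
The function $U_c$ is even and $C$-Lipschitz, and $|v|\le h$. It is therefore enough to estimate $u-U_c$ in $\Omega$, and we may translate in $x$ so that $\min v=0$.

\medskip
{\bf 1.} {\it A vertical section controls $u$ on its right.} Let $F(x):=\frac{a_Mg_M}{a_mb_m}\,e^{kx}$. Then $cb\ge ak$, and $aF'(v)\ge cg$ because $v\ge0$. For $\varphi\ge0$, an integration by parts in $x$ gives
\[
B(F,\varphi)=\int_\Omega(cb-ak)F'\varphi+\int_\T aF'(v)\,\varphi_\Gamma\,\dif y\ge B(u,\varphi).
\]
Lemma \ref{lem-min} thus applies to both $u$ and $F-u$. It yields $0\le u\le F$ and, for $s<0$ and $s<x<v(y)$,
\begin{equation}\label{sandwich}
\inf u(s,\cdot)\le u(x,y)\le\sup u(s,\cdot)+F(x)-F(s).
\end{equation}

\medskip
{\bf 2.} {\it The oscillation in thin layers.} Taking $\varphi=u$ in \eqref{weak} and using \eqref{positive},
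\begin{equation}\label{energy}
\int_\Omega a|\nabla u|^2=c\int_\T\Big(g\,\theta-\frac{b\,\theta^2}2\Big)\dif y\le c\int_\T\frac{g^2}{2b}\,\dif y\le CY.
\end{equation}
By the Cauchy--Schwarz inequality on each section,
\begin{equation}\label{sections}
\int_{-\infty}^0\big(\osc u(s,\cdot)\big)^2\,\dif s\le Y\int_\Omega u_y^2\le CY^2.
\end{equation}
Let $t\le0$. Since $Y^2\le h^3$, there is $s\in(t-h,t)$ with $\osc u(s,\cdot)\le Ch$. As $F'\le C$ on $(-\infty,1]$, \eqref{sandwich} shows that $u$ oscillates by at most $Ch$ in the layer $\Omega\cap\{s<x<t+h\}$. In particular,
\begin{equation}\label{all-sections}
\osc u(t,\cdot)\le Ch\qquad\forall t\le0.
\end{equation}
For $t=0$ the layer is $\{s<x<v(y)\}$, whose boundary contains the whole front. Since $\inf\theta\le T_*\le\sup\theta$ by \eqref{balance}, we get $|u-T_*|\le Ch$ in this layer and on the front. This proves the estimate of $\theta$, and that of $u-U_c$ for $x\ge0$.

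\medskip
{\bf 3.} {\it The region $x<0$.} Let $V(x):=\overline{a\,u(x,\cdot)}/\overline a$, so that $V\in H^1(-\infty,0)$. By Step 2, $|V(0)-T_*|\le Ch$, and $|u-V|\le Ch$ by \eqref{all-sections}. Test functions depending only on $x$ show that $\overline a\,V'-c\,\overline{b\,u}$ is constant on $(-\infty,0)$. Being square integrable, it is zero. With $\kappa:=c\,\overline b/\overline a$, the function $r:=V'-\kappa V$ thus satisfies $|r|\le\kappa\,Ch$, and
\[
|V(x)-T_*e^{\kappa x}|=\Big|e^{\kappa x}\big(V(0)-T_*\big)-\int_x^0e^{\kappa(x-t)}r(t)\,\dif t\Big|\le Ch.\qedhere
\]
\end{proof}

What remains concerns an ordinary differential equation. We shall use the following fact twice. If $d\in W^{1,\infty}(\R/\mathbb Z)$, $\beta\in L^\infty$, $\gamma\in\R$ and $\lambda\in\R^+$, then
\begin{equation}\label{ode}
\big[\lambda\,d_z+\gamma=\beta\,d\ \text{ and }\ d(z_0)=0\text{ for some }z_0\big]\ \Longrightarrow\ \gamma=0,\ d\equiv0.
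\end{equation}
Indeed, $d(z)\exp(-\lambda^{-1}\int_{z_0}^z\beta)$ vanishes at $z_0$ and $z_0+1$, and its derivative is $-\gamma$ times a positive function.

\begin{lemma}\label{lem-cell}
For each $\lambda\in\R^+$, Problem \eqref{cell} has a unique solution $(c,w)$.
\end{lemma}

\begin{proof}
Existence is Theorem \ref{thm-existence} with $Y=1$, $\mu=\lambda$ and the rate $\RR$, which does not depend on $T$. Given two solutions, subtract their equations in the form \eqref{angle}. Then \eqref{ode} applies to $\gamma=c_1-c_2$ and $d=\alpha_1-\alpha_2$, since $d$ vanishes at an extremum of $w_1-w_2$.
\end{proof}

\begin{lemma}\label{lem-speed}
Let $(c_n,w_n)$, with $\overline{w_n}=0$, solve \eqref{angle} for $Y=1$, $\mu=\lambda_n$ and $H=H_n$. Assume that $\lambda_n\to\lambda\in[0,+\infty]$, that $0<H_m\le H_n\le H_M$, and that $H_n\to\RR$ almost everywhere. If $\lambda=0$, assume also that $\limsup_n\sup H_n\le\sup\RR$. Then $c_n\to c^0(\lambda)$. If $\lambda>0$, then moreover $w_n\to w_\lambda$ in $C^1$.
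\end{lemma}

\begin{proof}
By \eqref{front-bounds}, $c_n$ and $\sec\alpha_n$ are bounded, so that $|(\alpha_n)_z|\le C/\lambda_n$.

If $0<\lambda<+\infty$, then $(c_n,w_n)$ is relatively compact in $\R\times C^1$. Each limit point solves \eqref{cell}, and we conclude by uniqueness.

If $\lambda=+\infty$, then $\alpha_n\to0$ uniformly, because each $\alpha_n$ vanishes somewhere. Hence $w_n\to0$ in $C^1$ and $c_n=\overline{H_n\sec\alpha_n}\to\overline{\RR}$.

If $\lambda=0$, then $H_n\le c_n+\lambda_n(\alpha_n)_z$, where the last term tends to zero in the sense of distributions. Hence $\sup\RR\le\liminf c_n$. Conversely, $c_n\le\sup H_n$ by \eqref{front-bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-homog}]
Let $\varepsilon\le1$ and $m_\varepsilon:=\inf\theta^\varepsilon$, which is positive by Proposition \ref{prop-lower}. By \eqref{front-bounds},
\begin{equation}\label{eps-bounds}
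\rho(m_\varepsilon)\sqrt{1+(v^\varepsilon_y)^2}\le c^\varepsilon\le R_M.
\end{equation}
Proposition \ref{prop-lower}, now with $L=R_M$, gives $\sigma(v^\varepsilon)\ln(1/m_\varepsilon)\le C$. If $\lambda>0$, then $\liminf\sigma(v^\varepsilon)>0$ by \eqref{sigma-curv}. If $\lambda=0$, then \eqref{sigma-slope} and \eqref{eps-bounds} give $\rho(m_\varepsilon)\ln(1/m_\varepsilon)\le C$, and we use \eqref{log}. In both cases $\liminf m_\varepsilon>0$.

For small $\varepsilon$, \eqref{eps-bounds} therefore bounds $v^\varepsilon_y$, so that $\|v^\varepsilon\|_\infty\le C\varepsilon$. By Proposition \ref{prop-planar},
\begin{equation}\label{rate}
\|\theta^\varepsilon-T_*\|_\infty+\|\ext(u^\varepsilon)-U_{c^\varepsilon}\|_\infty\le C\varepsilon^{2/3}.
\end{equation}
Set $w^\varepsilon(z):=v^\varepsilon(\varepsilon z)/\varepsilon$ and $H^\varepsilon(z):=R(z,\theta^\varepsilon(\varepsilon z))$. The pair $(c^\varepsilon,w^\varepsilon)$ solves \eqref{angle} with period $1$, coefficient $\mu(\varepsilon)/\varepsilon$ and rate $H^\varepsilon$, and
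\[
R(z,T_*-C\varepsilon^{2/3})\le H^\varepsilon(z)\le R(z,T_*+C\varepsilon^{2/3}).
\]
Lemma \ref{lem-speed} thus applies along every sequence $\varepsilon_n\downarrow0$, which proves (i). As $c^0(\lambda)>0$, we have $U_{c^\varepsilon}\to u^0$ uniformly, and \eqref{rate} gives (ii). Finally (iii) follows by dominated convergence from the exponential bound of Proposition \ref{prop-planar}, in which $k$ has a positive limit.
\end{proof}

\section{Monotonicity of the limiting speed}\label{sec-monotone}

\subsection{Main result}

Here $\RR$ may be any measurable $1$-periodic function lying between two positive constants, as one sees by taking $R$ independent of $T$.

\begin{theorem}\label{thm-monotone}
The map $\lambda\mapsto(c^0(\lambda),w_\lambda)$ is $C^\infty$ from $\R^+$ to $\R\times W^{2,\infty}$, and
\[
\lim_{\lambda\downarrow0}c^0(\lambda)=\sup\RR,\qquad\lim_{\lambda\to+\infty}c^0(\lambda)=\overline{\RR}.
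\]
The function $c^0$ is nonincreasing. If $\RR$ is not almost everywhere constant, then $(c^0)'(\lambda)<0$ for all $\lambda\in\R^+$.
\end{theorem}

\subsection{Proof}

The limits are given by Lemma \ref{lem-speed} with $H_n=\RR$. In terms of $\alpha=\arctan w_z$, Problem \eqref{cell} is
\[
G(\lambda,c,\alpha):=\big(\lambda\,\alpha_z+c-\RR\sec\alpha,\ \overline{\tan\alpha}\big)=0.
\]
The map $G$ is $C^\infty$ from the open set $\{\|\alpha\|_\infty<\pi/2\}$ of $\R^+\times\R\times W^{1,\infty}(\R/\mathbb Z)$ to $L^\infty(\R/\mathbb Z)\times\R$. With $\beta:=\RR\sec\alpha\tan\alpha$, its differential in $(c,\alpha)$ is
\[
(\gamma,d)\mapsto\big(\lambda\,d_z+\gamma-\beta\,d,\ \overline{d\sec^2\alpha}\big).
\]
This operator is injective by \eqref{ode}, since $\overline{d\sec^2\alpha}=0$ forces $d$ to vanish somewhere. It is a compact perturbation of the isomorphism $(\gamma,d)\mapsto(\lambda d_z+\gamma,\overline d)$, so it is invertible by the Fredholm alternative. The implicit function theorem and Lemma \ref{lem-cell} give the smoothness.

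Denoting $\dif/\dif\lambda$ by a dot, we may now differentiate the equation:
\[
\dot c+\alpha_z+\lambda\,\dot\alpha_z-\beta\,\dot\alpha=0.
\]
The positive periodic function $\psi:=e^{-cw/\lambda}\cos\alpha$ satisfies
\[
\lambda\,\psi_z=-(c+\lambda\alpha_z)\,\psi\tan\alpha=-\beta\,\psi.
\]
Hence $(\lambda\dot\alpha_z-\beta\dot\alpha)\psi=\lambda(\dot\alpha\psi)_z$ has mean zero, and
\[
\dot c\ \overline\psi=-\overline{\alpha_z\psi}=\overline{\alpha\,\psi_z}=-\lambda^{-1}\,\overline{\alpha\,\beta\,\psi}.
\]
Since $\alpha\beta>0$ wherever $\alpha\ne0$, we get $\dot c\le0$. Equality implies $\alpha\equiv0$, and then $\RR=c$ almost everywhere.\qed

\begin{remark}
The factor $e^{-cw/\lambda}$ is the weight of the variational formulation in \cite{CeNo13}. The cell problem of a flame in a shear flow is differentiated in a similar way in \cite{LXY18}.
\end{remark}

\section{Expansions of the profile}\label{sec-expansion}

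The expansions of \cite[Theorems 11 and 13]{AN17} now follow at once.

\begin{theorem}
In Theorem \ref{thm-homog} with $\lambda>0$, we have $v^\varepsilon(y)=\varepsilon\,w_\lambda(y/\varepsilon)+o(\varepsilon)$ uniformly on $\R$. If $\mu$ is fixed, then $v^\varepsilon(y)=\varepsilon^2Q(y/\varepsilon)+o(\varepsilon^2)$ uniformly on $\R$, where $Q$ is the $1$-periodic function of mean zero such that $\mu\,Q_{zz}=\RR-\overline{\RR}$.
\end{theorem}

\begin{proof}
The first claim is the convergence $w^\varepsilon\to w_\lambda$ given by Lemma \ref{lem-speed}. If $\mu$ is fixed, then $N_\varepsilon:=\sqrt{1+(w^\varepsilon_z)^2}\to1$ uniformly, and
\[
\mu\,(w^\varepsilon/\varepsilon)_{zz}=N_\varepsilon^2\,(H^\varepsilon N_\varepsilon-c^\varepsilon)\to\RR-\overline{\RR}\quad\text{in }L^1(0,1).
\]
As $w^\varepsilon$ is periodic with mean zero, $w^\varepsilon/\varepsilon\to Q$ uniformly.
\end{proof}

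\section{Concluding remarks}\label{sec-conclusion}

Consider the Arrhenius law $R=A\,e^{-E/T}$, with $A$ and $E$ as in \ref{A1}. Theorem \ref{thm-existence} provides a wave for every period, and Theorem \ref{thm-homog} applies for every $\lambda>0$. The regime $\lambda=0$ is excluded because \eqref{log} fails. However, \eqref{log} served only to show that $\liminf m_\varepsilon>0$, and it can be replaced by the condition
\[
\lim_{T\downarrow0}\ \sup_zR(z,T)=0.
\]

To see this, consider an $\varepsilon$-wave translated so that $\min v=0$. The identity in \eqref{energy} gives $\overline{b\theta^2}\le2\overline{g\theta}$, hence $\overline{\theta^2}\le C$. Let $q$ be the fraction of the period on which $\theta\ge T_*/2$. By \eqref{balance} and the Cauchy--Schwarz inequality, $\overline g/2\le C\sqrt q$. Thus $c\ge\overline H\ge q\,\rho(T_*/2)\ge c_1$, for some $c_1>0$ independent of $\varepsilon$. Fix $T_0>0$ with $\sup_zR(z,T_0)<c_1$. Every neighbourhood of a minimum point of $v$ contains a set of positive measure on which $\theta>T_0$, since otherwise $v$ would be strictly concave near that point. Now \eqref{sandwich} and \eqref{sections} were proved without any bound on $\osc v$. With $h=\varepsilon^{2/3}$, they provide $s\in(-h,0)$ such that
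\[
T_0\le\sup u(s,\cdot)+F(h)-F(-h)\le\inf u(s,\cdot)+Ch\le m_\varepsilon+Ch.
\]
Hence $\liminf m_\varepsilon\ge T_0$. The conclusions of Theorem \ref{thm-homog} therefore hold for the Arrhenius law in all regimes $\lambda\in[0,+\infty]$, and the limiting speed ranges from the supremum of $A\,e^{-E/T_*}$ down to its mean.

\appendix

\section{Proof of Lemma \ref{lem-linear}: The linear problem}\label{app}

Uniqueness follows from \eqref{positive}. For existence we use a standard exponential conjugation. Fix $0<\delta<c\,b_m/a_M$ and set $B_\delta(f,\zeta):=B(e^{\delta x}f,e^{-\delta x}\zeta)$. The exponentials cancel, so $B_\delta$ is a bounded bilinear form on $H^1(\Omega)$. It is coercive by \eqref{positive}, since
\[
B_\delta(f,f)=B(f,f)+\delta\int_\Omega(cb-\delta a)f^2.
\]
The Lax--Milgram theorem gives $f\in H^1(\Omega)$ such that
\begin{equation}\label{conjugate}
B_\delta(f,\zeta)=c\int_\T g\,e^{-\delta v}\zeta_\Gamma\,\dif y\qquad\forall\zeta\in H^1(\Omega).
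\end{equation}
Let $u:=e^{\delta x}f\in H^1(\Omega)\cap W^{1,1}(\Omega)$. The choice $\zeta=e^{\delta x}\varphi$ gives \eqref{weak}. The choice $\zeta=e^{\delta x}$ gives $\int_\Omega b\,u_x=\int_\T g\,\dif y$, which is \eqref{balance}.

Finally, the change of variables $(x,y)\mapsto(x-v(y),y)$ sends $\Omega$ onto the fixed domain $(-\infty,0)\times\T$. It preserves $\dif x\,\dif y$, $\partial_x$ and the coefficients, and it turns $\partial_y$ into $\partial_y-v_y\partial_x$. For $\delta$ locally fixed, the two forms in \eqref{conjugate} then depend continuously in norm on $(c,v)\in\R^+\times W^{1,\infty}(\T)$. The inversion of operators is continuous, so $f$ depends continuously on $(c,v)$ in $H^1$ of the fixed domain. The same therefore holds for $\theta=e^{\delta v}f_\Gamma$ in $L^2(\T)$.\qed

\end{document}
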